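\documentclass[a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\sa}{\mathsf a}
\newcommand{\sB}{\mathsf B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Optimal Prethermal Lifetimes in Quasi-Periodically Driven Quantum Systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how long the conservation laws of a lattice Hamiltonian $J\cdot N$ survive, in the worst case, an analytic quasi-periodic perturbation of size $\varepsilon$. For Diophantine frequencies with exponent $\tau$, the conserved densities move by $O(\varepsilon)$ up to times $\exp(c\varepsilon^{-1/(\tau+1)})$, uniformly in the volume, and this time scale is optimal. More generally, we prove matching upper and lower bounds for every frequency vector, resonant or not. A single translation invariant perturbation saturates them for all frequencies and all $\varepsilon$, and a model with three-site interactions attains the optimal exponent. We also find the optimal exponent for fast forcing. Neither strong locality nor commutativity of local terms is assumed.
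\end{abstract}

\tableofcontents

\section{Introduction}

A driven many-body system can remember its initial state for a time that exceeds every power of the perturbative parameter. Most rigorous results on this phenomenon, known as prethermalization, bound that time from below. Here we ask for its true size. We consider lattice Hamiltonians
\begin{equation}\label{H}
H(t)=J\cdot N+\varepsilon V(\omega t),\qquad J\cdot N=\sum_{\alpha=1}^rJ_\alpha N^{(\alpha)},
\end{equation}
where the $N^{(\alpha)}$ are commuting extensive operators with integer spectrum, $\omega\in\R^m$, and $V$ is local and analytic on $\T^m$. We also consider their fast-forced counterpart
\begin{equation}\label{Hff}
H(t)=J\cdot N+V(\lambda\omega t),\qquad\lambda\gg1 .
\end{equation}

Gallone and Langella \cite{GL} proved that, if $(J,\omega)$ is Diophantine with exponent $\tau$, the densities of the $N^{(\alpha)}$ under \eqref{H} change by $O(\varepsilon^{1/2})$ up to time $\varepsilon^{1/2}\exp(\varepsilon^{-1/(2(\tau+r+2))})$. For \eqref{Hff}, with $J$ and $\omega$ separately Diophantine, their exponent of $\lambda$ is $1/(8\tau_\omega(\tau_J+r+2))$. They assume that all local terms of the $N^{(\alpha)}$ commute and that $V$ is strongly local with respect to them. Without these two assumptions, we prove the following.
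\begin{itemize}
\item[(i)] The densities change by $O(\varepsilon)$ up to time $\exp(c\varepsilon^{-1/(\tau+1)})$. Under fast forcing they change by $O(1/\lambda)$ up to time $\exp(c\lambda^{1/(1+\max\{\tau_J,\tau_\omega\})})$. On the same scales, a time independent Hamiltonian describes local observables.
\item[(ii)] Both time scales are optimal, up to the constant $c$. For almost every $(J,\omega)$, the worst-case lifetime under \eqref{H} is $\exp(\varepsilon^{-1/(r+m)+o(1)})$.
\item[(iii)] For \emph{every} $(J,\omega)$, an explicit arithmetic function gives the worst-case drift of the densities, from above and from below. One fixed perturbation realizes the worst case.
\item[(iv)] The exponent $1/(\tau+1)$ cannot be improved even for finite range perturbations containing only first harmonics.
\end{itemize}

\medskip\noindent\textbf{Prethermalization in classical and quantum systems.}
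For perturbations of classical harmonic oscillators, stretched exponential stability goes back to \cite{BG}, and the exponent $1/(\tau+1)$ is known \cite{Poschel}. Bounemoura \cite{Bou} found the optimal stability time for every non resonant frequency. His examples use the perturbation to shift the frequency onto a nearby resonance, and we borrow this idea.

For quantum lattice systems, estimates uniform in the volume were obtained by Abanin, De Roeck, Ho and Huveneers \cite{ADHH}. De Roeck and Verreet \cite{DV} treated several number operators, with any exponent below $1/(r+\tau)$ in the static case and below $1/(r+\tau+1)$ under periodic driving. Else, Ho and Dumitrescu \cite{EHD} proved slow heating under fast quasi-periodic forcing, with exponent $1/(\tau_\omega+1)$, and reached emergent symmetries through a rotating frame. More recently, Gallone \cite{G26} obtained the time $e^{c/\varepsilon}$ for one on-site number operator without driving. For finitely differentiable drivings, polynomial lifetimes and a nearly saturating example are given in \cite{GL2}. Sim \cite{Sim} gives a common framework for stability under non periodic drivings, and argues that a driving with finitely many harmonics should not beat the analytic exponent.

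\medskip\noindent\textbf{Main novelties and related literature.}
In view of \cite{EHD}, we do not claim the stability exponent in (i) as new for on-site number operators. The new part of (i) is the generality of the hypotheses. The main contributions are (ii)--(iv). We know of no earlier matching bounds for analytically driven many-body systems, nor of a two-sided result for all frequencies.

The stability proof replaces the iterative normal form by a flow in which one never divides by a small divisor. The flow is Treschev's continuous averaging \cite{Tre}, known in physics as a flow equation with sign generator \cite{Weg,Mie}. Related flows have been applied to Floquet systems, for instance in \cite{Vogl,Cla}. We estimate it uniformly in the volume and in the frequencies. The removal of strong locality rests on a bound on operator growth in the spirit of the volume-tailed Lieb--Robinson bounds of \cite{MYLZ}; we prove the version we need. The examples use a clock register \cite{Fey} and perfect state transfer \cite{CDEL}.

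\medskip\noindent\textbf{Structure of the work.}
Section \ref{s2} states the results and Section \ref{s3} the normal form. Section \ref{s4} collects estimates on local operators, which are used in Section \ref{s5} to construct the normal form. The stability theorems are proved in Section \ref{s6} and their optimality in Section \ref{s7}. One technical lemma is proved in the Appendix.

\medskip\noindent\textbf{Notation.}
For vectors, $|\cdot|$ is the $\ell^1$ norm and $\mathbf e_i$ are the unit vectors. The distance from $\varphi$ to $2\pi\Z^m$ is $|\varphi|_{\T^m}$. We put
\[
n=r+m,\qquad\nu=(J,\omega)\in\R^n,\qquad q=(k,l)\in\Z^r\times\Z^m,
\]
with $r\ge1$ and $m\ge0$, and write $k(q),l(q)$ when needed. The set $\mathcal D_{\gamma,\tau}$ consists of the vectors $v$, of any dimension, with $|v\cdot q|\ge\gamma|q|^{-\tau}$ for all integer $q\ne0$. Here $\gamma>0$ and $\tau\ge0$.

\section{Setting and Main Results}\label{s2}

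Let $\Lambda$ be a cube in $\Z^d$ and $\mathcal H_\Lambda=\bigotimes_{x\in\Lambda}\mathfrak h$, with $\dim\mathfrak h<\infty$. For an operator $A$ on $\mathcal H_\Lambda$ and $\kappa\ge0$ set
\[
\|A\|_\kappa=\inf\ \max_{x\in\Lambda}\sum_{S\ni x}e^{\kappa|S|}\|A_S\|_\op .
\]
The infimum runs over the decompositions $A=\sum_SA_S$ in which $S\subset\Lambda$ is nonempty and connected and $A_S$ acts within $S$. If $A=A^*$, the $A_S$ may be taken self-adjoint. For $O$ acting within $S$ we have
\begin{equation}\label{basic}
\|A\|_\op\le|\Lambda|\,\|A\|_0,\qquad\|[A,O]\|_\op\le2|S|\,\|A\|_0\|O\|_\op .
\end{equation}
For $V(\varphi)=\sum_l\widehat V_le^{\ii l\cdot\varphi}$ set $\|V\|_{\kappa,\rho}=\sum_le^{\rho|l|}\|\widehat V_l\|_\kappa$.

\medskip\noindent\textbf{Hamiltonian of the model.}
We fix $\kappa,\rho,h>0$ and assume throughout:
\begin{itemize}
\item[(N)] the $N^{(\alpha)}$ are self-adjoint, commute with each other, have integer spectrum, and $\|N^{(\alpha)}\|_\kappa\le h$;
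\item[(V)] $V(\varphi)$ is self-adjoint and $\|V\|_{\kappa,\rho}\le h$.
\end{itemize}
After decreasing $\rho$, every model of \cite{GL} satisfies these assumptions. A constant is \emph{structural} if it depends only on $d,r,m,\kappa,\rho,h$. No constant $c$ or $C$ below depends on $\Lambda,\varepsilon,\lambda$ or $t$. If $U(t)$ is the propagator of $H(t)$, the drift of the densities is
\[
D_\Lambda(t)=\max_\alpha\frac1{|\Lambda|}\big\|U(t)^*N^{(\alpha)}U(t)-N^{(\alpha)}\big\|_\op .
\]

\subsection{Small-Size Perturbations}

\begin{theorem}[Quasi-conservation laws]\label{T1}
Let $H$ be as in \eqref{H}, and assume $|\nu\cdot q|\ge\gamma|q|^{-\tau}$ for all $q$ with $k\neq0$. There are $c,C>0$, depending on structural constants and on $\gamma,\tau$, such that for all $\varepsilon>0$ and $t\ge0$
\[
D_\Lambda(t)\le C\varepsilon\big(1+t\,e^{-c\varepsilon^{-1/(\tau+1)}}\big).
\]
\end{theorem}

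\begin{theorem}[Evolution of local observables]\label{T2}
Let $H$ be as in \eqref{H} with $\nu\in\mathcal D_{\gamma,\tau}$. There are $\varepsilon_0,\kappa',c,C>0$, depending on structural constants and on $\gamma,\tau,|J|$, with the following property. For $0<\varepsilon<\varepsilon_0$ there is a time independent self-adjoint $H_\eff$ with $\|H_\eff-J\cdot N\|_{\kappa'}\le C\varepsilon$ such that, for $O$ acting within $S$ and $t\ge0$,
\[
\big\|U(t)^*OU(t)-e^{\ii tH_\eff}Oe^{-\ii tH_\eff}\big\|_\op\le C_S\|O\|_\op\,\varepsilon\Big(|\omega t|_{\T^m}+(1+t)^{d+1}e^{-c\varepsilon^{-1/(\tau+1)}}\Big).
\]
The constant $C_S$ depends also on $|S|$.
\end{theorem}

We add three remarks.
\begin{itemize}
\item Theorem \ref{T1} allows resonances among the components of $\omega$.
\item Theorem \ref{T2} contains the recurrence phenomenon of \cite{GL}. By \cite[Theorem 4.1]{BBB}, every time interval of length $C\delta^{-\tau}$ contains a $t$ with $|\omega t|_{\T^m}\le\delta$. Take $\delta=\exp(-c'\varepsilon^{-1/(\tau+1)})$ with $c'=c/(1+\tau(d+1))$. At such a time in the $j$-th interval, the error is $O(j^{d+1}\varepsilon\delta)$.
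\item For $r=1$, $m=0$, $\tau=0$ we recover the exponential time scale of \cite{G26}.
\end{itemize}

\subsection{Fast-Forcing Perturbations}

\begin{theorem}[Fast forcing]\label{T3}
Let $H$ be as in \eqref{Hff}, with $m\ge1$, $\widehat V_0=0$, $J\in\mathcal D_{\gamma,\tau_J}$ and $\omega\in\mathcal D_{\gamma,\tau_\omega}$. For $\lambda\ge\lambda_0$ the conclusions of Theorems \ref{T1} and \ref{T2} hold with
\[
\varepsilon=1/\lambda,\qquad\tau=\max\{\tau_J,\tau_\omega\},
\]
and with $\lambda\omega t$ in place of $\omega t$. The constants, including $\lambda_0$, depend on structural constants and on $\gamma,\tau,|J|$.
\end{theorem}

The condition $\widehat V_0=0$ is also used in the proof in \cite{GL}. It cannot be dropped, as a constant $V$ shows.

\subsection{Arbitrary Frequencies and Optimality}

Return to \eqref{H}, with any $\nu\in\R^n$. Define
\[
\xi_q=\frac{\nu\cdot q}{\varepsilon},\qquad|q|_\varepsilon=|q|+|\xi_q|,
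\]
and, for integer $K\ge1$,
\begin{equation}\label{Delta}
\Delta_\varepsilon(K)=\max_\alpha\ \min_{b\in\R}\Big(|b|+e^K\max_{|q|_\varepsilon\le K}|k_\alpha-b\,\xi_q|\Big).
\end{equation}
The modes with $|q|_\varepsilon\le K$ are those that can act within a time $e^{O(K)}/\varepsilon$. A mode $q$ changes $N$ by $k$ and the interaction energy by $-\varepsilon\xi_q$. Thus $\Delta_\varepsilon(K)$ is small when, for each $\alpha$, all these modes nearly conserve one combination of $N^{(\alpha)}$ and the interaction energy which is close to $N^{(\alpha)}$. The next theorem says that nothing else protects the densities.

\begin{theorem}[Worst-case drift for all frequencies]\label{T4}\leavevmode
\begin{itemize}
\item[(a)] There are structural $c,C>0$ such that, for all $\nu\in\R^n$, $\varepsilon>0$ and $K\ge1$,
\[
D_\Lambda(t)\le C\big(\Delta_\varepsilon(K)+K^{-1}\big)\qquad\text{for }0\le t\le\varepsilon^{-1}e^{cK}.
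\]
\item[(b)] Given $d,r,m,\kappa,\rho$, there are $\mathfrak h$, $h$, $C$, on-site number operators $N^{(\alpha)}$ and a translation invariant $V$, satisfying \textup{(N)} and \textup{(V)}, with the following property. For all $\nu\in\R^n$, $\varepsilon>0$ and $K\ge1$ there is a time $0\le t\le\varepsilon^{-1}e^{CK}$ at which
\[
D_\Lambda(t)\ge\tfrac1{32}\min\{1,\Delta_\varepsilon(K)\}
\]
for every $\Lambda$ with at least $8K$ sites per side.
\end{itemize}
\end{theorem}

Let $0<\delta\le1$ and let $K_\delta$ be the least $K$ with $\Delta_\varepsilon(K)\ge\delta$. If $K_\delta>1/\delta$, the worst-case time for a drift of order $\delta$ is therefore $\varepsilon^{-1}\exp(K_\delta)$, up to constant factors in the threshold and in the exponent.

For the model in (b), which does not depend on $\nu$ or $\varepsilon$, define the lifetime
\[
T(\varepsilon)=\inf\Big\{t\ge0:\ \limsup_{|\Lambda|\to\infty}D_\Lambda(t)\ge\tfrac1{32}\Big\}.
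\]

\begin{corollary}[Optimal exponents]\label{C5}
Let $n\ge2$.
\begin{itemize}
\item[(a)] If $\nu\in\mathcal D_{\gamma,\tau}$, then for all small $\varepsilon$
\[
c\,\varepsilon^{-\frac1{\tau+1}}\le\log T(\varepsilon)\le C\varepsilon^{-\frac{\tau-n+2}{\tau+1}} .
\]
In particular $\log T(\varepsilon)\asymp\varepsilon^{-1/n}$ if $\tau=n-1$, and $\log T(\varepsilon)=\varepsilon^{-1/n+o(1)}$ for almost every $\nu$.
\item[(b)] For every $\tau\ge n-1$ there are $\gamma>0$, $\nu\in\mathcal D_{\gamma,\tau}$ and $\varepsilon_j\to0$ with $\log T(\varepsilon_j)\asymp\varepsilon_j^{-1/(\tau+1)}$.
\end{itemize}
\end{corollary}

The perturbation in Theorem \ref{T4}(b) has exponential tails in space and in Fourier space. These tails are not responsible for the exponent.

\begin{theorem}[Finite range]\label{T6}
Let $n\ge2$. There is a translation invariant model, independent of $\nu$ and $\varepsilon$, with on-site $N^{(\alpha)}$ and with $V$ made of three-site terms and harmonics $|l|\le1$, such that the following holds. For $\nu\in\mathcal D_{\gamma,\tau}$ there are $\varepsilon_j\to0$ and
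\[
t_j\le\exp\big(C\varepsilon_j^{-\sigma}\log(1/\varepsilon_j)\big),\qquad\sigma=\frac{\tau-n+2}{\tau+1},
\]
with $D_\Lambda(t_j)\ge c$ at $\varepsilon=\varepsilon_j$ for all large $\Lambda$. For the vectors $\nu$ constructed for Corollary \ref{C5}(b), one can take $\sigma=1/(\tau+1)$.
\end{theorem}

\begin{theorem}[Optimality for fast forcing]\label{T7}
Let $J,\omega,\tau$ be as in Theorem \ref{T3}. Suppose that $\tau$ is attained: either $\tau=0$, or $|\omega\cdot l|\le C|l|^{-\tau}$ for infinitely many $l$, or $|J\cdot k|\le C|k|^{-\tau}$ for infinitely many $k$. Then there are on-site $N^{(\alpha)}$, a sequence $\lambda_j\to\infty$, zero-mean perturbations $V_j$ with $\sup_j\|V_j\|_{\kappa,\rho}<\infty$, and times $t_j\le\exp(C\lambda_j^{1/(\tau+1)})$, such that $D_\Lambda(t_j)\ge c$ for all large $\Lambda$.
\end{theorem}

All these examples also satisfy the hypotheses of \cite{GL}, and the drift occurs from a product state. They are worst-case statements and say nothing about typical $V$ or typical states. Within the finite range class, we do not determine the logarithmic correction to $\log T$.

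\subsection{Applications: Quantum Ising Chains}

Consider the Ising chain of \cite[Section 1]{GL}, with a longitudinal field of period two and a weak transverse field with two frequencies. Here $r=3$ and $m=2$. For almost all parameters, Theorem \ref{T1} conserves the sublattice magnetizations and the number of domain walls with any exponent below $1/5$, whereas \cite{GL} gives exponents below $1/18$.

For the fast-forced chain of \cite[Section 2.3]{GL} one has $r=4$. With a zero-mean field and $m=2$, Theorem \ref{T3} raises the limiting exponent from $1/72$ to $1/4$.

\section{Normal Form Results}\label{s3}

A \emph{generator} is a self-adjoint $G(s,\varphi)$, piecewise continuous in $s\in[0,s_*]$ and analytic in $\varphi\in\T^m$. It defines unitaries by $\partial_sY=\ii GY$ and $Y|_{s=0}=1$. We write $Y(\varphi)=Y(s_*,\varphi)$. Given $H(\varphi)$, put $H_s=YHY^*+\ii(\omega\cdot\partial_\varphi Y)Y^*$. Differentiating,
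\begin{equation}\label{conj}
\partial_sH_s=\ii[G,H_s]-\omega\cdot\partial_\varphi G .
\end{equation}
If $U$ is the propagator of $H(\omega t)$, then $Y(\omega t)U(t)Y(0)^*$ is the propagator of $H_{s_*}(\omega t)$. We say that $G$ \emph{conjugates} $H$ to $H_{s_*}$. In the fast-forced case, $\lambda\omega$ replaces $\omega$.

An operator $A$ \emph{has charge} $k$ if $[N^{(\alpha)},A]=k_\alpha A$ for all $\alpha$.

\begin{proposition}[Normal form for all frequencies]\label{NF}
There are structural $\sa\in(0,1]$, $\kappa_*\in(0,\kappa]$ and $C$ such that, for all $\nu\in\R^n$ and $\varepsilon>0$, a generator $G=\sum_qG_q(s)e^{\ii l\cdot\varphi}$ conjugates $J\cdot N+\varepsilon V$ to $J\cdot N+W$, where $W=\sum_qW_qe^{\ii l\cdot\varphi}$ and:
\begin{itemize}
\item[(i)] $W_q$ and $G_q(s)$ have charge $k$, and $G_0=0$;
\item[(ii)] $\|W_q\|_{\kappa_*}\le C\varepsilon e^{-\sa|q|_\varepsilon}$;
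\item[(iii)] $\int_0^{s_*}\|G_q(s)\|_{\kappa_*}\ud s\le Ce^{-\sa|q|}/\max\{1,|\xi_q|\}$.
\end{itemize}
\end{proposition}

Since the constants do not depend on $\nu$, one more conjugation suffices to treat fast forcing.

\begin{proposition}[Reduction of fast forcing]\label{NFff}
Under the assumptions of Theorem \ref{T3}, for $\lambda\ge\lambda_0$ there is a generator $G^{(0)}$, constant for $s\in[0,1]$, which conjugates $J\cdot N+V$ to $J\cdot N+\lambda^{-1}V'$. Moreover $\|G^{(0)}\|_{\kappa,\rho/2}\le C/\lambda$ and $\|V'\|_{\kappa/2,\rho/2}\le C$.
\end{proposition}

\subsection{Ideas of the Normal Form Proofs}

On the mode $q$, the operator $\ii[J\cdot N,\cdot\,]+\omega\cdot\partial_\varphi$ is multiplication by $\ii\nu\cdot q$. The usual homological equation inverts it. We choose instead $G_q=-\ii\sgn(\nu\cdot q)W_q$, with $\sgn0=0$. For $H_s=J\cdot N+W(s)$, equation \eqref{conj} becomes
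\begin{equation}\label{flow}
\partial_sW_q=-|\nu\cdot q|\,W_q+\sum_{q'+q''=q}\sgn(\nu\cdot q')\,[W_{q'},W_{q''}].
\end{equation}
Each mode is damped at the rate $|\nu\cdot q|$. This rate is subadditive in $q$, so the quadratic term respects the damping. Each commutator costs some locality, which limits the flow to $s\le c/\varepsilon$. At that time the damping factor is $e^{-c|\xi_q|}$.

\section{Local Operators and Their Properties}\label{s4}

\subsection{General Properties}

The first lemma is standard; see \cite{ADHH,GL}.

\begin{lemma}\label{comm}
Let $\mu\ge0$ and $\sigma>0$.
\begin{itemize}
\item[(a)] $\|[A,B]\|_\mu\le\frac2\sigma\|A\|_{\mu+\sigma}\|B\|_{\mu+\sigma}$.
\item[(b)] If $\partial_sY=A(s)Y$, $Y|_{s=0}=1$ and $g:=\int\|A(s)\|_{\mu+\sigma}\ud s\le\sigma/(4e)$, then
\[
\|Y^{\pm1}BY^{\mp1}-B\|_\mu\le\frac{4eg}\sigma\|B\|_{\mu+\sigma}.
\]
\end{itemize}
Both bounds also hold for the norms $\|\cdot\|_{\mu,\rho}$ with $\rho$ fixed.
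\end{lemma}

\begin{proof}
Assign $[A_S,B_{S'}]$ to $S\cup S'$ when $S\cap S'\neq\varnothing$. The terms with $x\in S$ contribute at most $2\sum_{S\ni x}|S|e^{\mu|S|}\|A_S\|_\op\|B\|_\mu$, for nearly optimal decompositions, and symmetrically for $x\in S'$. Since $|S|\le e^{\sigma|S|}/(e\sigma)$ and $4/e<2$, (a) follows.

For (b), expand in the Dyson series. Apply (a) $p$ times, with $\sigma/p$, to the term of order $p$. It is bounded by $\frac{g^p}{p!}(2p/\sigma)^p\|B\|_{\mu+\sigma}\le(2eg/\sigma)^p\|B\|_{\mu+\sigma}$. Sum over $p\ge1$. The last assertion follows by convolution in $l$.
\end{proof}

\subsection{Conjugation with the Number Operators}

Lemma \ref{comm}(b) needs a small generator. For unitary conjugations this restriction can be removed, at the price of a smaller locality exponent. The proof is in the Appendix.

\begin{lemma}\label{real}
Let $H=H^*$ with $\|H\|_\kappa\le h$. For every $\kappa_1>0$ there are $\kappa_2,C>0$, depending only on $d,\kappa,\kappa_1,h$, such that $\|e^{\ii H}Ae^{-\ii H}\|_{\kappa_2}\le C\|A\|_{\kappa_1}$ for all $A$.
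\end{lemma}

By (N), every operator is uniquely a finite sum $A=\sum_{k\in\Z^r}A_k$ with $A_k$ of charge $k$, namely
\begin{equation}\label{Ak}
A_k=(2\pi)^{-r}\int_{[0,2\pi]^r}e^{-\ii k\cdot\theta}e^{\ii\theta\cdot N}Ae^{-\ii\theta\cdot N}\ud\theta .
\end{equation}

\begin{lemma}\label{charge}
There are structural $\sa_0,\kappa_2,C>0$ with $\|A_k\|_{\kappa_2}\le Ce^{-\sa_0|k|}\|A\|_\kappa$.
\end{lemma}

\begin{proof}
Let $\sa_0=\kappa/(8erh)$, $y=\sa_0(\sgn k_1,\dots,\sgn k_r)$ and $A'=e^{y\cdot N}Ae^{-y\cdot N}$. Lemma \ref{comm}(b) gives $\|A'\|_{\kappa/2}\le2\|A\|_\kappa$. Moreover $A'_k=e^{\sa_0|k|}A_k$. Estimate $A'_k$ by \eqref{Ak} and Lemma \ref{real}, with $H=\theta\cdot N$ and $\kappa_1=\kappa/2$.
\end{proof}

\section{Proof of Normal Form Results}\label{s5}

\subsection{Small Perturbations}

\begin{proof}[Proof of Proposition \ref{NF}]
Let $\sa_1=\frac12\min\{\sa_0,\rho\}$ and $\kappa_*=\frac12\min\{\kappa_2,\kappa\}$. Consider the real vector space of families $u=(u_q)_{q\in\Z^n}$ such that $u_q$ has charge $k$, $u_q^*=u_{-q}$, and the norms
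\[
|u|_\mu=\sum_qe^{\sa_1|q|}\|u_q\|_\mu
\]
are finite. At fixed $\Lambda$ these norms are equivalent and complete. By Lemma \ref{charge}, the family $u^{(1)}_q=\varepsilon(\widehat V_l)_k$ satisfies $|u^{(1)}|_{2\kappa_*}\le\eta:=C_1\varepsilon$, with $C_1$ structural.

The substitution $W_q(s)=e^{-s|\nu\cdot q|}u_q(s)$ turns \eqref{flow} into $\partial_su=\mathcal B_s(u,u)$, where
\[
\mathcal B_s(u,v)_q=\sum_{q'+q''=q}\sgn(\nu\cdot q')\,e^{-s(|\nu\cdot q'|+|\nu\cdot q''|-|\nu\cdot q|)}\,[u_{q'},v_{q''}].
\]
Charges add under commutators and $\sgn$ is odd, so $\mathcal B_s(u,v)$ lies in our space. It is continuous in $s\ge0$ by dominated convergence. The exponential factor is at most $1$, so Lemma \ref{comm}(a) gives
\begin{equation}\label{B}
|\mathcal B_s(u,v)|_\mu\le\frac2\sigma|u|_{\mu+\sigma}|v|_{\mu+\sigma}.
\end{equation}

For $p\ge2$ define $u^{(p)}(s)=\sum_{i+j=p}\int_0^s\mathcal B_{s'}(u^{(i)}(s'),u^{(j)}(s'))\,\ud s'$, with $i,j\ge1$. Let $\mathsf c_1=1$ and $\mathsf c_p=\sum_{i+j=p}\mathsf c_i\mathsf c_j$. These are Catalan numbers, and $\mathsf c_p\le4^{p-1}$. We claim that, for $0\le\mu<2\kappa_*$,
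\begin{equation}\label{cat}
|u^{(p)}(s)|_\mu\le\mathsf c_p\,\eta^p\Big(\frac{2es}{2\kappa_*-\mu}\Big)^{p-1}.
\end{equation}
This is clear for $p=1$. For $p\ge2$ put $\delta=2\kappa_*-\mu$ and use \eqref{B} with $\sigma=\delta/(p-1)$. For $p=2$ this gives $2s\eta^2/\delta$. For $p\ge3$ we have $(\delta-\sigma)^{-(p-2)}\le e\,\delta^{-(p-2)}$, and the inductive hypothesis gives
\[
|u^{(p)}(s)|_\mu\le\frac{2(p-1)}\delta\,\mathsf c_p\eta^p\,e\Big(\frac{2e}\delta\Big)^{p-2}\frac{s^{p-1}}{p-1},
\]
which is \eqref{cat}.

Set $s_*=\kappa_*/(16e\eta)$. By \eqref{cat}, the series $u=\sum_pu^{(p)}$ converges absolutely and uniformly on $[0,s_*]$, with $|u(s)|_{\kappa_*}\le2\eta$. At fixed $\Lambda$ the bilinear maps $\mathcal B_s$ are uniformly bounded for $|\cdot|_{\kappa_*}$. Hence $u(s)=u^{(1)}+\int_0^s\mathcal B_{s'}(u,u)\,\ud s'$. Thus $W_q(s)$ solves \eqref{flow}, and
\begin{equation}\label{Ws}
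\|W_q(s)\|_{\kappa_*}\le2\eta\,e^{-\sa_1|q|-s|\nu\cdot q|}.
\end{equation}

Put $G_q=-\ii\sgn(\nu\cdot q)W_q$. Then $G_q^*=G_{-q}$, so $G$ is a generator, and (i) holds. By \eqref{Ws}, the Fourier series may be differentiated term by term in $s$ and $\varphi$. For each $\varphi$, the operator $J\cdot N+W(s,\varphi)$ therefore solves the linear equation \eqref{conj} with initial datum $J\cdot N+\varepsilon V(\varphi)$. So it equals $H_s$.

Finally, $s_*\varepsilon$ is a structural constant. Let $\sa=\min\{1,\sa_1,s_*\varepsilon\}$. Then \eqref{Ws} at $s=s_*$ gives (ii). Integrating \eqref{Ws} and using $\int_0^{s_*}e^{-s|\nu\cdot q|}\ud s\le\min\{s_*,|\nu\cdot q|^{-1}\}$ gives (iii).
\end{proof}

\subsection{Fast-Forcing Perturbations}

\begin{proof}[Proof of Proposition \ref{NFff}]
Let $G^{(0)}=\sum_{l\ne0}(\ii\lambda\omega\cdot l)^{-1}\widehat V_le^{\ii l\cdot\varphi}$. It is self-adjoint, $\lambda\omega\cdot\partial_\varphi G^{(0)}=V$, and the Diophantine condition on $\omega$ gives $\|G^{(0)}\|_{\kappa,\rho/2}\le C/\lambda$. Solving \eqref{conj} with $H=J\cdot N+V$, we find
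\[
H_1-J\cdot N=\big(e^{\ii G^{(0)}}He^{-\ii G^{(0)}}-H\big)-\int_0^1\big(e^{\ii sG^{(0)}}Ve^{-\ii sG^{(0)}}-V\big)\ud s .
\]
For large $\lambda$, Lemma \ref{comm}(b) bounds both terms by $C/\lambda$ in $\|\cdot\|_{\kappa/2,\rho/2}$.
\end{proof}

\section{Proof of Dynamical Consequences}\label{s6}

\subsection{Quasi-Conservation Laws}

\begin{lemma}\label{master}
Let $H$ be as in \eqref{H}. For all $\alpha$, $b\in\R$ and $t\ge0$, with $C$ structural,
\[
\frac{\|U(t)^*N^{(\alpha)}U(t)-N^{(\alpha)}\|_\op}{|\Lambda|}\le C\Big(\sum_q\frac{|k_\alpha|e^{-\sa|q|}}{\max\{1,|\xi_q|\}}+|b|+\varepsilon t\sum_q|k_\alpha-b\xi_q|\,e^{-\sa|q|_\varepsilon}\Big).
\]
\end{lemma}

\begin{proof}
Write $U(t)=Y(\omega t)^*\widetilde U(t)Y(0)$, where $\widetilde U$ is the propagator of $J\cdot N+W(\omega t)$. Then
\[
\|U^*N^{(\alpha)}U-N^{(\alpha)}\|_\op\le2\sup_\varphi\|Y(\varphi)^*N^{(\alpha)}Y(\varphi)-N^{(\alpha)}\|_\op+\|\widetilde U^*N^{(\alpha)}\widetilde U-N^{(\alpha)}\|_\op .
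\]
We have $\partial_s(Y^*N^{(\alpha)}Y)=\ii Y^*\big(\sum_qk_\alpha G_qe^{\ii l\cdot\varphi}\big)Y$. By \eqref{basic} and Proposition \ref{NF}(iii), the first term gives the first sum. For the second term, Proposition \ref{NF}(i) gives
\[
\frac{\ud}{\ud t}\,\widetilde U^*\Big(N^{(\alpha)}+\frac b\varepsilon W(\omega t)\Big)\widetilde U=-\ii\,\widetilde U^*\Big(\sum_q(k_\alpha-b\xi_q)W_qe^{\ii l\cdot\omega t}\Big)\widetilde U .
\]
Integrate, and use Proposition \ref{NF}(ii), which also gives $\|W(\varphi)\|_\op\le C\varepsilon|\Lambda|$.
\end{proof}

We will use two elementary inequalities. First,
\begin{equation}\label{el1}
\frac1{\max\{1,|\xi_q|\}}\le\frac{1+|q|}{|q|_\varepsilon}\qquad(q\ne0).
\end{equation}
Second, $|k_\alpha|\le\max\{1,|\xi_q|\}\,(|b|+|k_\alpha-b\xi_q|)$ for every $b$. Hence
\begin{equation}\label{el2}
\frac{|k_\alpha|}{\max\{1,|\xi_q|\}}\le\Delta_\varepsilon(K)\qquad\text{if }|q|_\varepsilon\le K .
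\end{equation}

\begin{proof}[Proof of Theorem \ref{T4}(a)]
Write $\Delta=\Delta_\varepsilon(K)$. Apply Lemma \ref{master} with the minimizing $b$ in \eqref{Delta}, so that $|b|\le\Delta$. By \eqref{el1} and \eqref{el2}, the first sum is at most $C(\Delta+K^{-1})$.

In the second sum, the modes with $|q|_\varepsilon\le K$ contribute at most $Ce^{-K}\Delta$. For the others $|k_\alpha-b\xi_q|\le(1+\Delta)|q|_\varepsilon$, so they contribute at most $C(1+\Delta)e^{-\sa K/2}$. The claim follows with $c=\sa/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $k\ne0$ the hypothesis gives
\begin{equation}\label{star}
|q|_\varepsilon\ge c\,\varepsilon^{-1}|q|^{-\tau}.
\end{equation}
Since $|q|\le|q|_\varepsilon$, this and \eqref{el1} imply
\begin{equation}\label{star2}
|q|_\varepsilon\ge c\,\varepsilon^{-1/(\tau+1)},\qquad\frac1{\max\{1,|\xi_q|\}}\le C\varepsilon|q|^{\tau+1}.
\end{equation}
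Apply Lemma \ref{master} with $b=0$, so that only modes with $k\neq0$ appear. The first sum is at most $C\varepsilon$. In the second, use $e^{-\sa|q|_\varepsilon}\le e^{-\sa|q|/2}e^{-c\varepsilon^{-1/(\tau+1)}}$.
\end{proof}

\subsection{Local Observables}

We use the Lieb--Robinson bound \cite{LR} in the form of \cite[Theorem 1]{Has}. Suppose that $H=\sum H_S$ has self-adjoint terms and $\sum_{S\ni x}|S|e^{\mu\operatorname{diam}S}\|H_S\|_\op\le v$ for all $x$. If $O$ and $B$ act within disjoint sets $S$ and $S'$, then $O_t=e^{\ii tH}Oe^{-\ii tH}$ satisfies
\[
\|[O_t,B]\|_\op\le2|S|\,\|O\|_\op\|B\|_\op\,e^{2v|t|-\mu\operatorname{dist}(S,S')}.
\]
The hypothesis holds with $\mu=\kappa'/2$ when $\|H\|_{\kappa'}$ is bounded. Decompose an operator $A$ and assign each term to its site nearest to $S$. Using the smaller of this bound and the trivial one, we get
\begin{equation}\label{LR}
\|[A,O_t]\|_\op\le2\|A\|_0\|O\|_\op\sum_x\min\{1,|S|e^{2v|t|-\mu\operatorname{dist}(x,S)}\}\le C_S(1+|t|)^d\|A\|_0\|O\|_\op .
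\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
Now \eqref{star2} holds for all $q\ne0$. Write $W=W_0+R(\varphi)$. Proposition \ref{NF} gives
\begin{equation}\label{small}
\begin{gathered}
\|W_0\|_{\kappa_*}\le C\varepsilon,\qquad\sup_\varphi\|R\|_{\kappa_*}\le C\varepsilon e^{-c\varepsilon^{-1/(\tau+1)}},\\
\int\sup_\varphi\Big(\|G\|_{\kappa_*}+\sum_i\|\partial_{\varphi_i}G\|_{\kappa_*}\Big)\ud s\le C\varepsilon .
\end{gathered}
\end{equation}
Let $\kappa'=\kappa_*/2$. By Lemma \ref{comm}(b), for small $\varepsilon$, conjugation by $Y(s,\varphi)$ or its inverse changes any $A$ by at most $C\varepsilon\|A\|_{\kappa_*}$ in $\|\cdot\|_{\kappa'}$. Define
\[
H_\eff=Y(0)^*(J\cdot N+W_0)Y(0),\qquad\widehat R=Y(0)^*RY(0),\qquad\widehat U=Y(0)^*\widetilde UY(0).
\]
Then $\|H_\eff-J\cdot N\|_{\kappa'}\le C\varepsilon$ and $\|\widehat R\|_{\kappa'}\le2\|R\|_{\kappa_*}$. Also, $\widehat U$ is the propagator of $H_\eff+\widehat R(\omega t)$. By Duhamel's formula and \eqref{LR},
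\[
\|\widehat U^*O\widehat U-e^{\ii tH_\eff}Oe^{-\ii tH_\eff}\|_\op\le C_S(1+t)^{d+1}\|O\|_\op\sup_\varphi\|R\|_{\kappa_*}.
\]

It remains to compare $U$ with $\widehat U$. We have
\[
\|U^*OU-\widehat U^*O\widehat U\|_\op=\|Y(\omega t)OY(\omega t)^*-Y(0)OY(0)^*\|_\op .
\]
Now $\partial_{\varphi_i}(YOY^*)=Y[Y^*\partial_{\varphi_i}Y,O]Y^*$, and
\[
Y^*\partial_{\varphi_i}Y=\ii\int_0^{s_*}Y(s,\varphi)^*\,\partial_{\varphi_i}G(s,\varphi)\,Y(s,\varphi)\,\ud s .
\]
The last operator has $\|\cdot\|_0$ norm at most $C\varepsilon$. By \eqref{basic}, the difference is at most $C|S|\,\|O\|_\op\,\varepsilon|\omega t|_{\T^m}$.
\end{proof}

\subsection{Fast-Forcing Perturbations}

\begin{proof}[Proof of Theorem \ref{T3}]
By Proposition \ref{NFff}, we are reduced to \eqref{H} with perturbation $V'$, $\varepsilon=1/\lambda\le1$ and $\nu=(J,\lambda\omega)$. We check \eqref{star} for all $q\ne0$. If $l=0$, then $|\xi_q|\ge\gamma\lambda|q|^{-\tau}$. If $l\ne0$, then
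\[
\gamma\lambda|q|^{-\tau}\le\lambda|\omega\cdot l|\le|\nu\cdot q|+|J||k|\le(1+|J|)\,|q|_\varepsilon .
\]
The proof of Theorem \ref{T1} therefore applies to the reduced Hamiltonian. The conjugation by $e^{\ii G^{(0)}}$ changes $N^{(\alpha)}$ by at most $C|\Lambda|/\lambda$ in operator norm, which gives the bound on $D_\Lambda$.

For local observables, concatenate $G^{(0)}$ with the generator of Proposition \ref{NF}. The result satisfies \eqref{small}, which is all that the proof of Theorem \ref{T2} uses.
\end{proof}

\section{Proof of Optimality}\label{s7}

We describe the models for $d=1$. For $d>1$, take independent copies along parallel lines. Terms not contained in $\Lambda$ are omitted. If blocks of length $L$ are packed into a line with at least $L$ sites, they cover at least half of it.

\subsection{A Universal Perturbation}

The initial state will divide the line into blocks and store in each block a description of a resonant path. The perturbation reads this description and drives the block along the path. Fix $\mu=\kappa+\rho+1$ and an integer $\sB\ge e^{\mu+3}$.

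\medskip\noindent\textbf{Programs.}
Consider tuples $P=(q,q',p,p',M,w,w')$, where $q,q'\in\Z^n$, $p,p'\ge0$ and $M$ are integers, and
\[
|q|,|q'|\le L,\qquad1\le M\le p+p'\le e^L,\qquad w,w'\in\sB^{-L}\Z\cap[-L,L].
\]
For $0\le j\le p+p'$ put
\begin{equation}\label{path}
p_j=\Big\lfloor\frac{jp}{p+p'}\Big\rfloor,\qquad Q_j=p_jq+(j-p_j)q',\qquad E_j=p_jw+(j-p_j)w'.
\end{equation}
Each step $Q_j-Q_{j-1}$ equals $q$ or $q'$. We call $P$ a \emph{program of length} $L\ge2$ if $|k(Q_j)|_\infty\le L$ and $|E_j|\le L$ for all $j\le M$. There are at most
\[
(2L+1)^{2n}(e^L+1)^3(2L\sB^L+1)^2\le\mathsf A^L
\]
such programs, for an integer $\mathsf A$ depending only on $n$ and $\sB$. Assign to them distinct words of length $L$ in an alphabet of $\mathsf A$ letters.

\medskip\noindent\textbf{The model.}
An orthonormal basis of $\mathfrak h$ is labelled by the following data:
\begin{itemize}
\item a marker in $\{\text{begin},\text{middle},\text{end}\}$ and a letter of the alphabet;
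\item a clock digit in $\{0,1,2\}$ and a charge in $\{-1,0,1\}^r$;
\item two energy digits $z\in\{-1,0,1\}$ and $f\in\{0,\dots,\sB-1\}$.
\end{itemize}
The operator $N^{(\alpha)}$ is the sum of the $\alpha$-th components of the charges. A \emph{block} is an interval whose markers read begin, middle, \dots, middle, end. Let $\chi_{x,j}$ be the indicator that the markers at $x,\dots,x+j-1$ form an initial segment of such a word, possibly a whole word. Define the diagonal operator
\[
\mathcal E=\sum_xz_x+\sum_x\sum_{j\ge1}\sB^{-j}\chi_{x,j}\,f_{x+j-1}.
\]
The terms of $\mathcal E$ attached to a block involve only that block. On a block of length $L$ their sum takes every value in $\sB^{-L}\Z\cap[-L,L]$.

For each program $P$ of length $L$ and each $0\le j\le M$, we can therefore fix a basis vector $|P,j\rangle$ on $L$ sites as follows. Its markers form a block, its letters spell the word of $P$, and its clock shows $j$ in base $3$. Its total charge is $k(Q_j)$ and its value of $\mathcal E$ is $-E_j$. These vectors are orthonormal. For an interval $I$ of length $L\ge2$, let
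\[
C_I(\varphi)=e^{-\mu L}\sum_P\sum_{j=1}^M\frac{\sqrt{j(M+1-j)}}M\Big(e^{\ii l(Q_j-Q_{j-1})\cdot\varphi}\,|P,j\rangle\langle P,j-1|+\hc\Big),
\]
acting on $I$, where $P$ runs over the programs of length $L$. Finally set $V=\mathcal E+\sum_IC_I$.

Only harmonics $|l|\le L$ occur in $C_I$. Each Fourier coefficient is a sum of two weighted shifts, so its norm is at most $2e^{-\mu L}$. Hence
\[
\|V\|_{\kappa,\rho}\le e^\kappa+\sum_{j\ge1}j\,\sB^{1-j}e^{\kappa j}+\sum_{L\ge2}2L(2L+1)^me^{-L}<\infty,
\]
uniformly in $\Lambda$. The model is translation invariant and does not depend on $\nu$ or $\varepsilon$.

\begin{proof}[Proof of Theorem \ref{T4}(b)]
Let $\delta=\min\{1,\Delta_\varepsilon(K)\}$, which we may assume positive, and let $L=8K$. Let $\alpha$ attain the maximum in \eqref{Delta}.

\emph{Step 1: two modes.} Let $\mathcal C\subset\R^2$ be the convex hull of the points $e^K(k_\alpha,\xi_q)$ with $|q|_\varepsilon\le K$. It is compact and symmetric about the origin. We claim that it meets the segment $\{\delta\}\times[-1,1]$. Otherwise there are $u,b\in\R$ with
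\[
\max_{(x,z)\in\mathcal C}(ux-bz)<u\delta-|b| .
\]
Since $0\in\mathcal C$, we have $u>0$, and we normalize $u=1$. By symmetry, $|b|+e^K\max_{|q|_\varepsilon\le K}|k_\alpha-b\xi_q|<\delta$. This contradicts \eqref{Delta}.

Every point of $\mathcal C$ is a convex combination of the origin and two of the generating points. So there are $q,q'$ with $|q|_\varepsilon,|q'|_\varepsilon\le K$ and $y,y'\ge0$ such that
\[
y+y'\le e^K,\qquad yk_\alpha+y'k'_\alpha=\delta,\qquad|y\xi_q+y'\xi_{q'}|\le1 .
\]

\emph{Step 2: the program.} If $|k|_\infty\ge\delta K$, take $(p,p')=(1,0)$. If instead $|k'|_\infty\ge\delta K$, take $(p,p')=(0,1)$. If neither holds, take $p=\lfloor3Ky\rfloor$ and $p'=\lfloor3Ky'\rfloor$; then $pk_\alpha+p'k'_\alpha\ge3\delta K-2\delta K$. In all cases
\[
|pk+p'k'|_\infty\ge\delta K,\qquad|p\xi_q+p'\xi_{q'}|\le5K,\qquad1\le p+p'\le e^L .
\]
By \eqref{path}, $Q_j=\frac j{p+p'}(pq+p'q')+\theta_j(q'-q)$ with $0\le\theta_j<1$. Hence $|\xi_{Q_j}|\le7K$.

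Let $M$ be the first $j$ with $|k(Q_j)|_\infty\ge\delta K$. Then $|k(Q_j)|_\infty\le2K$ for $j\le M$. Let $w,w'$ be $\xi_q,\xi_{q'}$ rounded towards zero to $\sB^{-L}\Z$. For $j\le M$,
\begin{equation}\label{det}
|\xi_{Q_j}-E_j|\le M\sB^{-L}\le1 .
\end{equation}
Thus $|E_j|\le L$, and we have a program $P$ of length $L$.

\emph{Step 3: the dynamics.} Pack the line with blocks in the state $|P,0\rangle$. Put the remaining sites in a basis state with marker ``middle''. Markers and letters are conserved, and $C_I$ acts only if $I$ is a block. So the blocks evolve independently, each in the span of the $|P,j\rangle$.

Write the state of a block as $\sum_je^{\ii l(Q_j)\cdot\omega t}\phi_j(t)|P,j\rangle$. Then
\[
\ii\dot\phi=\varepsilon\Big(\frac{2e^{-\mu L}}M\,\mathsf S+\operatorname{diag}(\xi_{Q_j}-E_j)\Big)\phi,
\]
where $\mathsf S$ has entries $\mathsf S_{j,j-1}=\mathsf S_{j-1,j}=\frac12\sqrt{j(M+1-j)}$. This is the first component of a spin $M/2$. The rotation $e^{-\ii\pi\mathsf S}$ sends the basis vector $0$ to the basis vector $M$, up to a phase. Take
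\[
t=\frac{\pi Me^{\mu L}}{2\varepsilon}\le\varepsilon^{-1}e^{CK}.
\]
By Duhamel's formula and \eqref{det}, the diagonal term changes $\phi(t)$ by at most $\frac\pi2M^2e^{\mu L}\sB^{-L}\le\frac\pi2e^{-L}<10^{-2}$.

Choose $\beta$ with $|k_\beta(Q_M)|=|k(Q_M)|_\infty\ge\delta K$. By the choice of $M$, we have $|k_\beta(Q_j)|\le|k_\beta(Q_M)|$ for $j\le M$. So the expectation of $N^{(\beta)}$ in a block has changed by at least $\delta K/2$, by the same amount in every block. There are at least $|\Lambda|/(2L)$ blocks. Hence $D_\Lambda(t)\ge\delta K/(4L)=\delta/32$.
\end{proof}

\subsection{Diophantine Frequencies}

\begin{lemma}\label{arith}
Let $n\ge2$.
\begin{itemize}
\item[(a)] Let $\nu\in\mathcal D_{\gamma,\tau}$ and $\sigma=\frac{\tau-n+2}{\tau+1}$. For $0<\varepsilon\le1$ there is $q\ne0$ with $|q|\le C|k_1|$, $|\nu\cdot q|\le\varepsilon|k_1|$ and $|q|\le C\varepsilon^{-\sigma}$.
\item[(b)] For every $\tau\ge n-1$ there are $\gamma>0$ and $\nu\in\mathcal D_{\gamma,\tau}$ such that infinitely many $q$ satisfy $|q|\le C|k_1|$ and $|\nu\cdot q|\le C|q|^{-\tau}$.
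\end{itemize}
\end{lemma}

\begin{proof}
(a) Regard $|\cdot|_\varepsilon$ as a norm on $\R^n$. Its unit ball has volume at least $c\varepsilon$. Let $\varrho_1\le\dots\le\varrho_n$ be its successive minima on $\Z^n$. By \eqref{star2}, $\varrho_1\ge c\varepsilon^{-1/(\tau+1)}$. Minkowski's second theorem \cite{Cas} states that $\varrho_1\cdots\varrho_n$ times the volume of the ball is at most $2^n$. Hence $\varrho_n\le C\varepsilon^{-1}\varrho_1^{-(n-1)}\le C\varepsilon^{-\sigma}$.

There are $n$ independent integer vectors of norm at most $\varrho_n$, so every point of $\R^n$ is within $n\varrho_n$ of $\Z^n$. Apply this to the multiple of $(\nu_2,-\nu_1,0,\dots,0)$ with first coordinate $2n\varrho_n$, which is orthogonal to $\nu$. We get $q$ with $k_1\ge n\varrho_n$, $|\xi_q|\le n\varrho_n$ and $|q|\le C\varrho_n$.

(b) For $\tau=n-1$, take for $\nu$ a basis of a real number field of degree $n$. It lies in $\mathcal D_{\gamma,n-1}$ for some $\gamma$, by Liouville's inequality. Apply (a) and let $\varepsilon\to0$.

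For $\tau>n-1$, choose $x\in(1,2)$ whose continued fraction denominators satisfy $d_{i+1}\asymp d_i^\tau$. Then $(1,x)\in\mathcal D_{\gamma,\tau}$ for some $\gamma$. Along the convergents, $|q_1+xq_2|\le C|q|^{-\tau}$ and $|q_1|\asymp|q_2|$. This settles $n=2$.

If $n>2$, take $\nu=(1,x,y)$ with $y\in[0,1]^{n-2}$. For $q=(q_1,q_2,\bar q)$ with $\bar q\ne0$, the set of $y$ with $|\nu\cdot q|<|q|^{-\tau}$ has measure at most $C|q|^{-\tau}/|\bar q|$. Given $(q_2,\bar q)$, this set is nonempty for at most $C|\bar q|$ values of $q_1$. The sum of all the measures is thus at most $C\sum_{0\neq v\in\Z^{n-1}}|v|^{-\tau}<\infty$. By the Borel--Cantelli lemma, and since $\nu\cdot q\ne0$ almost surely, almost every $y$ gives $\nu\in\mathcal D_{\gamma,\tau}$ for some $\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C5}]
The lower bounds on $T$ follow from Theorem \ref{T1}. Suppose that $k_1\ne0$ and $|\nu\cdot q|\le\varepsilon|k_1|$. Then $|q|_\varepsilon\le2|q|$, and \eqref{el2} gives $\Delta_\varepsilon(2|q|)\ge1$. By Theorem \ref{T4}(b), $T(\varepsilon)\le\varepsilon^{-1}e^{C|q|}$.

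For (a), use Lemma \ref{arith}(a). Recall that almost every $\nu$ is Diophantine with every exponent $\tau>n-1$, and that both exponents tend to $1/n$ as $\tau\to n-1$. For (b), use Lemma \ref{arith}(b) with $\varepsilon=|\nu\cdot q|/|k_1|\le C|q|^{-\tau-1}$.
\end{proof}

\subsection{A Finite Range Model}

\begin{proof}[Proof of Theorem \ref{T6}]
Let $\mathfrak h$ have basis $|v,s\rangle$, with $v\in\{0,\pm\mathbf e_1,\dots,\pm\mathbf e_n\}\subset\Z^n$ and $s\in\{0,1\}$. Let $\sigma^+$ raise $s$. Define
\[
N^{(\alpha)}=\sum_xk_\alpha(v_x)\,s_x,\qquad V(\varphi)=\sum_x\mathbf 1_{v_x\ne0}\Big(s_x+s_{x-1}(1-s_{x+1})\big(e^{\ii l(v_x)\cdot\varphi}\sigma_x^++\hc\big)\Big).
\]
The labels $v_x$ are conserved, and sites with $v_x=0$ are frozen.

Lemma \ref{arith} provides a sequence of modes $q$ for which $L=|q|$, $\eta=|\nu\cdot q|$ and $\varepsilon_q=\eta/L$ satisfy
\[
L\to\infty,\qquad\eta\to0,\qquad L\le C|k_1|,\qquad L\le C\varepsilon_q^{-\sigma},
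\]
with $\sigma<1$ as in the statement. Below, $o(1)$ refers to this sequence. Replacing $q$ by $-q$, assume $\nu\cdot q=-\eta$.

Write $q=v_1+\dots+v_L$ with signed unit vectors, listing first those with $\nu\cdot v_i>0$. Put $Q_j=v_1+\dots+v_j$ and $\nu_0=\min_i|\nu_i|>0$. The sequence $\nu\cdot Q_j$ first increases and then decreases, by steps of size at least $\nu_0$. Hence $\nu\cdot Q_j\ge\nu_0-\eta$ for $0<j<L$.

A block consists of a frozen site with $s=1$, then $L$ sites with labels $v_1,\dots,v_L$, then a frozen site with $s=0$. Sites outside the blocks are frozen too. Let $|j\rangle$ be the state in which exactly the first $j$ inner sites have $s=1$. These states span an invariant subspace, and different blocks do not interact. Remove the phases $e^{\ii l(Q_j)\cdot\omega t}$ as before. The Hamiltonian of a block becomes the Jacobi matrix $\mathsf H$ with
\[
\mathsf H_{jj}=\nu\cdot Q_j+\varepsilon j,\qquad\mathsf H_{j,j-1}=\mathsf H_{j-1,j}=\varepsilon .
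\]
Its eigenvalues $\zeta_0<\dots<\zeta_L$ are simple. Let $\psi,\psi'$ be real unit eigenvectors for $\zeta_0,\zeta_1$.

Let $\varepsilon$ vary in $[\varepsilon_q/2,2\varepsilon_q]$. Then $\mathsf H_{00}=0$, while $\mathsf H_{LL}$ moves from $-\eta/2$ to $\eta$. All other diagonal entries exceed $\nu_0/2$. The off-diagonal part has norm at most $4\eta/L=o(\eta)$. This has two consequences.
\begin{itemize}
\item The projection on the span of $\psi,\psi'$ is $o(1)$-close to the projection on the span of $|0\rangle,|L\rangle$, uniformly in $\varepsilon$.
\item At the left endpoint $\psi(L)^2=1-o(1)$, and at the right endpoint $\psi(0)^2=1-o(1)$.
\end{itemize}
By continuity we can fix $\varepsilon$ with $\psi(0)^2=\psi(L)^2$. Then $\psi(0)^2$ and $\psi'(0)^2$ both equal $\frac12+o(1)$.

At time $t=\pi/(\zeta_1-\zeta_0)$, the state $|0\rangle$ has evolved, up to a phase, into $\psi(0)\psi-\psi'(0)\psi'+o(1)$. This vector has overlap $o(1)$ with $|0\rangle$, so it is $\pm|L\rangle+o(1)$. Since $|k_1(Q_j)|\le|k_1|$ for all $j$, the expectation of $N^{(1)}$ in the block has changed by $k_1(1+o(1))$. Thus $D_\Lambda(t)\ge c$.

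It remains to bound $t$. By Cramer's rule, $\langle L|(\zeta-\mathsf H)^{-1}|0\rangle=\varepsilon^L/\det(\zeta-\mathsf H)$. Taking residues at $\zeta_0$,
\[
|\psi(0)\psi(L)|\prod_{i=1}^L(\zeta_i-\zeta_0)=\varepsilon^L .
\]
Since $\|\mathsf H\|_\op\le CL$, we get $\zeta_1-\zeta_0\ge(\varepsilon/CL)^L$. As $L\le C\varepsilon^{-\sigma}$, the bound on $t$ follows.
\end{proof}

\subsection{Fast-Forcing Perturbations}

\begin{proof}[Proof of Theorem \ref{T7}]
Let $\mathfrak h$ have a basis consisting of $|0\rangle$, of charge zero, and of two vectors $|v\rangle,|v'\rangle$ of charge $v$ for each $v\in\{\pm\mathbf e_1,\dots,\pm\mathbf e_r\}$. We pack the line with blocks of length $L$, each initially in the state $|\mathbf 0\rangle=|0\cdots0\rangle$.

\emph{Resonances of $\omega$.} Suppose $|\omega\cdot l|\le CL^{-\tau}$ with $L=|l|\to\infty$. If $\tau=0$, fix $l\neq0$ instead and let $L\to\infty$. Choose the sign of $l$ and the value $\lambda\ge cL^{\tau+1}$ so that $J_1L+\lambda\omega\cdot l=0$. On each block put the zero-mean term
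\[
g\big(e^{\ii l\cdot\varphi}|\mathbf e_1\cdots\mathbf e_1\rangle\langle\mathbf 0|+\hc\big),\qquad g=e^{-(\kappa+\rho)L}.
\]
This is an exactly resonant two-level system. At time $\pi/(2g)\le\exp(C\lambda^{1/(\tau+1)})$, every site of the block has gained one unit of $N^{(1)}$.

\emph{Resonances of $J$.} Suppose $\tau>0$ and $0<J\cdot k\le CL^{-\tau}$ with $L=|k|\to\infty$. Write $k=v_1+\dots+v_L$ with signed unit vectors. Reflecting $\varphi_1$ if necessary, assume $\omega_1>0$. Set $\theta=J\cdot k/L$, and define $\lambda$ by
\[
\Omega:=\lambda\omega_1=\theta^{-1}-\theta .
\]
Then $\lambda\ge cL^{\tau+1}$. On each site put $\sum_v(e^{\ii\varphi_1}|v'\rangle\langle v|+\hc)$. On each block put $g(e^{\ii\varphi_1}|\chi\rangle\langle\mathbf 0|+\hc)$, where $g=e^{-\kappa L}$ and $\chi=|v_1'v_2\cdots v_L\rangle$. This perturbation has zero mean and bounded norm.

Remove a phase $e^{\ii\Omega t}$ for each primed site. The Hamiltonian of a block becomes the static operator $H_1+g(|\chi\rangle\langle\mathbf 0|+\hc)$. It preserves $\mathbb C|\mathbf 0\rangle\oplus\mathcal X$, where $\mathcal X=\bigotimes_x\operatorname{span}\{|v_x\rangle,|v_x'\rangle\}$. Here $H_1|\mathbf 0\rangle=0$, and on $\mathcal X$ the operator $H_1$ is the sum of the one-site matrices
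\[
J\cdot v_x+\begin{pmatrix}0&1\\1&\Omega\end{pmatrix}.
\]
Such a matrix has eigenvalues $J\cdot v_x-\theta$ and $J\cdot v_x+\theta^{-1}$, with lower eigenvector proportional to $|v_x\rangle-\theta|v_x'\rangle$. The normalized product $\psi$ of the lower eigenvectors has energy $J\cdot k-L\theta=0$. The rest of the spectrum on $\mathcal X$ lies above $1$.

Let $\beta=\langle\psi,\chi\rangle=-\theta(1+\theta^2)^{-L/2}$. For large $L$ we have $|\beta|\ge\theta/2\ge cL^{-\tau_J-1}$. The vectors
\[
u_\pm=|\mathbf 0\rangle\pm\psi-gH_1^{-1}(\chi-\beta\psi)
\]
are approximate eigenvectors with eigenvalues $\pm g\beta$ and error $O(g^2)$. At time $t=\pi/(2g|\beta|)\le e^{CL}$, the state $|\mathbf 0\rangle=\frac12(u_++u_-)+O(g)$ has therefore evolved into $\psi$, up to a phase and an error $O(g/|\beta|)=o(1)$. Every vector of $\mathcal X$ has total charge $k$, and $|k|_\infty\ge L/r$. Hence $D_\Lambda(t)\ge c$, and $L\le C\lambda^{1/(\tau+1)}$ gives the bound on $t$.
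\end{proof}

\appendix
\section{Proof of Lemma \ref{real}}

Write $e^{\ii H}=(e^{\ii H/p})^p$ with $p$ depending only on $h$ and $\kappa$. Since $\kappa_1$ is arbitrary, the statement can be iterated. We may therefore assume that $H=\sum H_S$ has self-adjoint terms with $\sum_{S\ni x}e^{\kappa|S|}\|H_S\|_\op\le\kappa/8$ for all $x$.

\medskip\noindent\emph{Expansion.}
First let $A$ act within a connected set $S$, with $\|A\|_\op=1$. Expand $e^{\ii H}Ae^{-\ii H}$ in the nested commutators $[H_{S_p},\dots[H_{S_1},A]]$, where each $S_i$ meets $S\cup S_1\cup\dots\cup S_{i-1}$. Let $A_T$ collect the terms with $S\cup S_1\cup\dots\cup S_p=T$.

For a family $a=(a_T)$ put $|a|_\mu=\sum_Te^{\mu|T|}\|a_T\|_\op$. For $\mu\le\kappa$, one commutation with $H$ gives a family whose $|\cdot|_\mu$ norm is at most
\[
\frac\kappa4\sum_T|T|e^{\mu|T|}\|a_T\|_\op\le\frac{\kappa}{4e\sigma}|a|_{\mu+\sigma}.
\]
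Use this $p$ times with $\sigma=\kappa/(2p)$. Since $(p/2e)^p/p!\le2^{-p}$, we obtain
\begin{equation}\label{A1}
\sum_Te^{\kappa|T|/2}\|A_T\|_\op\le2e^{\kappa|S|}.
\end{equation}
The factor $e^{\kappa|S|}$ is too large to be iterated. We reduce it using unitarity.

\medskip\noindent\emph{Coarse graining.}
Tile $\Z^d$ by cubes of side $\ell$, and call their nonempty intersections with $\Lambda$ \emph{cells}. Let $[T]$ be the set of cells that meet $T$. A connected $T$ is covered by a walk with at most $2|T|$ sites. Any $\ell$ consecutive sites of the walk meet at most $2^d$ cells. Hence
\begin{equation}\label{A2}
\#[T]\le2^d(1+2|T|/\ell).
\end{equation}

For a set $X$ of cells, put $B_X=\sum_{[T]=X}A_T$. This operator acts within $\bigcup X$. It vanishes unless $X$ is connected and contains $[S]$, and then $\bigcup X$ is connected. If $X\supset[S]$, then
\[
\sum_{X'\subset X}B_{X'}=e^{\ii H_X}Ae^{-\ii H_X},\qquad H_X=\sum_{S'\subset\bigcup X}H_{S'},
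\]
which has norm $1$. Otherwise the sum is zero. M\"obius inversion gives $\|B_X\|_\op\le2^{\#X}$.

We claim that, for $\ell$ large depending only on $d,\kappa,\kappa_1$,
\begin{equation}\label{A3}
\sum_Xe^{2\#X}\|B_X\|_\op\le Ce^{\kappa_1|S|}.
\end{equation}
Let $j_0=2^d(1+8|S|/\ell)$. There are at most $(2d)^{2j}$ connected sets of $j$ cells containing a given cell. So the terms with $\#X\le j_0$ sum to at most $2(8e^2d^2)^{j_0}$, which is at most $Ce^{\kappa_1|S|}$ for $\ell$ large.

If $\#[T]>j_0$, then $|T|>4|S|$ by \eqref{A2}. For $\ell\ge2^{d+4}/\kappa$, \eqref{A2} then gives
\[
e^{2\#[T]}\le Ce^{\kappa|T|/4}\le Ce^{\kappa|T|/2}e^{-\kappa|S|}.
\]
By \eqref{A1}, the terms with $\#X>j_0$ sum to at most $C$. This proves \eqref{A3}.

\medskip\noindent\emph{Summation.}
Now let $A=\sum_SA_S$ be a nearly optimal decomposition for $\|A\|_{\kappa_1}$, and let $B^S_X$ be the operators built from $A_S$. Put $\kappa_2=\ell^{-d}$, so that $\kappa_2|\bigcup X|\le\#X$. If $B^S_X\neq0$, $x\in\bigcup X$ and $\#X=j$, then $S$ contains one of the $(2\ell j+1)^d$ sites within sup-distance $\ell j$ of $x$. By \eqref{A3},
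\[
\sum_S\ \sum_{X:\,x\in\bigcup X}e^{\kappa_2|\bigcup X|}\|B_X^S\|_\op\le C\sum_{j\ge1}(2\ell j+1)^de^{-j}\,\|A\|_{\kappa_1}.
\]
The series converges, and the lemma follows. \qed

\end{document}
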